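# Hidden Regular Variation for Every Semialgebraic Risk Region: Hidden Jumps of All Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hidden regular variation gives the probability of a risk region only if the region keeps a positive distance from a deleted cone. We remove this restriction. If a random vector has independent components with regularly varying densities, then the probability of *every* semialgebraic family of risk regions is regularly varying or eventually zero. The slowly varying factors are arbitrary, and many dependent models are also covered. With no assumption on densities, we show that the modulus of every nonconstant polynomial in independent, non-negative, regularly varying variables has a regularly varying tail, and that the same holds for joint exceedances of several polynomials. We apply both results to Lévy processes, on fixed and on long horizons. The jumps that cause a rare event may then have sizes equal to different powers of the threshold.

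*2020 MSC:* 60G70, 60F10, 60G51, 14P10. *Keywords:* hidden regular variation, risk region, Lévy process, resolution of singularities.

## 1. Introduction

This paper proves general closure theorems for regular variation. It uses them to treat risk regions, and to locate jumps of a Lévy process, that no single scaling can detect.

Lindskog, Resnick and Roy [20] delete a closed cone from the state space and seek a limit for the rescaled distribution on sets bounded away from that cone. Repeating the deletion produces a ladder of limits. For an iid sequence or a Lévy process with tail index $\alpha$, the $j$th limit describes $j$ jumps of order $t$, at a cost regularly varying with index $-j\alpha$. Rhee, Blanchet and Zwart [24] carried the ladder to long time horizons. Further extensions appear in [3, 6, 12].

The aim of this theory is to evaluate the probabilities of remote risk regions. To benefit from it, a region must be bounded away from the configurations with fewer jumps. Very simple regions fail this test. The set $\{z_1z_2>1\}$ is at distance zero from the axes, and the set $\{z_1>t,\ |z_1-z_2|<1\}$ collapses under rescaling. For such regions, jumps of different orders compete with near cancellations and with ordinary fluctuations. It is then not clear that the probability is regularly varying at all.

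So far the question has been answered one operation at a time; see the survey [18]. Products were treated by Breiman [9] and by Embrechts and Goldie [14], and homogeneous maps by Dyszewski and Mikosch [13]. The closest work is by Janssen and Drees [17]. They find the joint tail of several monomials in independent variables when an associated linear program has a unique, nondegenerate solution. For processes, [16] treats stochastic integrals whose integrand is lighter than the integrator, and [25] treats multiple stable integrals. A queue in which jumps of different orders compete is analysed in [7]. Large deviation methods [11, 23] cover general regions, but give only the logarithm of the probability.

We pursue three goals.

1. **All semialgebraic regions.** In Section 2 we show that, for a broad class of densities, $P[Z\in A_t]$ is regularly varying for every semialgebraic family $(A_t)$, unless it decays faster than every power. No cone is chosen. There is no condition of continuity, homogeneity, monotonicity or nondegeneracy. Thus every semialgebraic risk functional, such as an eigenvalue, a regression coefficient or the value of a linear program, has a regularly varying or negligible tail. Regular variation is exactly what the consistency of Hill's estimator requires [21].

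2. **No densities.** In Section 3 we assume only independence and regularly varying tails, as in [20]. We obtain regular variation for norms of polynomials and for their joint exceedances, with an explicit index. This contains the closure theorems for sums and products. For non-negative exponents, it gives regular variation in the setting of [17] with no condition on the linear program.

3. **Lévy processes.** Section 4 has two results.
   - (a) Under the hypotheses of [20], we treat polynomial functionals of the whole path, including suprema of iterated stochastic integrals.
   - (b) Under a density assumption, we treat all semialgebraic events in finitely many marginals, in the scaling of [20] and in that of [24].

The common idea is to change the scalar multiplication. To pass from level $t=e^T$ to level $e^st$, we raise each variable to the power $1+s/T$. A variable of size $t^v$ is then multiplied by $e^{sv}$, and a bounded variable hardly moves. So slowly varying factors are asymptotically unchanged on all scales at once, and every cheapest way of entering the region loses the same factor in probability.

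To handle cancellations, we apply this map in coordinates supplied by resolution of singularities. That use of resolution is classical for exact powers [1, 2], and expansions in powers and logarithms are known for subanalytic volumes [10]. The pure power case of Theorem 2.2 is essentially of that kind. Such expansions do not exist for general slowly varying factors, and the dilation replaces them. Perturbing jump sizes by an absolutely continuous change of variables goes back to Bismut [5].

For general slowly varying factors we obtain the ratio limit, the index and the order of magnitude, but not a closed-form constant. In path space we treat the functionals of Section 4.1, not arbitrary sets.

Throughout, $C$ and $c_0$ are positive constants that may change from line to line. We write $f\asymp g$ if $f/g$ is eventually bounded above and below. A function is *negligible* if it is $O(t^{-m})$ for every $m$. The measure $\nu_\gamma$ is given by $\nu_\gamma(x,\infty)=x^{-\gamma}$. We use the uniform convergence theorem and Potter's bounds [4] without comment.

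## 2. Regular variation on semialgebraic regions

### 2.1. Tame densities

A set is *semialgebraic* if it is a finite Boolean combination of sets defined by polynomial inequalities. A map is semialgebraic if its graph is, and a family $(A_t)$ is semialgebraic if $\{(z,t):z\in A_t\}$ is. Anything defined by polynomial inequalities and quantifiers is semialgebraic [8].

**Definition 2.1.** A continuous function $\varphi:(0,\infty)\to(0,\infty)$ is a *tame factor* if, at each of the ends $0$ and $\infty$, it is either regularly varying or rapidly decreasing. The latter means $\varphi(r)=O((r+1/r)^{-m})$ at that end, for every $m$.

A *tame kernel* on $\mathbb R^p\times(0,\infty)$ is a finite sum of terms

$$w(z,t)=1_B(z,t)\prod_{i=1}^k\varphi_i(h_i(z,t)). \tag{2.1}$$

Here $B$ and $h_i:B\to(0,\infty)$ are semialgebraic, the $\varphi_i$ are tame factors, and for some $\epsilon>0$ and all large $t$,

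$$\int w(z,t)\prod_{i=1}^k(h_i+1/h_i)^{\epsilon}\,dz<\infty. \tag{2.2}$$

A *tame density* is a probability density that agrees almost everywhere with a tame kernel not depending on $t$. It is *pure* if each $\varphi_i$ is asymptotic to a constant times a power at each of its regularly varying ends.

#### 2.1.1. First examples

1. Suppose a density is continuous and positive on $\mathbb R$ or on a closed half-line. Suppose that at each infinite end it is rapidly decreasing or regularly varying with index below $-1$. Then it is tame. So is the joint density of independent variables of this kind.
2. Multivariate Student densities are tame. So are elliptical densities with positive tail index and a continuous, positive, regularly varying generator.
3. The theorems below pass to semialgebraic images of $Z$, which need not have densities. This covers scale mixtures and factor models built from the previous examples.

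### 2.2. Main theorems

**Theorem 2.1.** *If $w$ is a tame kernel, then $I(t)=\int w(z,t)\,dz$ is regularly varying or negligible. In particular, if $Z$ has a tame density and $(A_t)$ is a semialgebraic family, then either $P[Z\in A_t]$ is negligible or there is a number $\gamma$ such that*

$$\lim_{t\to\infty}\frac{P[Z\in A_{\lambda t}]}{P[Z\in A_t]}=\lambda^{-\gamma},\qquad\lambda>0.$$

*If no factor is rapidly decreasing, the negligible case occurs only when $I(t)=0$ for all large $t$.*

*The number $\gamma$ is the minimum of finitely many affine functions, with rational coefficients, of the indices of the $\varphi_i$. It does not depend on their slowly varying parts.*

The next result describes the limit measures. Convergence is the $\mathbb M$-convergence of [20].

**Theorem 2.2.** *Let $Z$ have a tame density. Let $R\ge0$ be a semialgebraic function of $Z$ whose tail is not negligible, and let $\Theta$ be a semialgebraic function of $Z$ with values in a compact set $\mathbb K$. Then $P[R>t]$ is regularly varying with some index $-\gamma<0$.*

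*Along any sequence $t\to\infty$ for which the law of $\Theta$ given $R>t$ has a limit $\Pi$,*

$$\frac{P[(R/t,\Theta)\in\cdot\,]}{P[R>t]}\to\nu_\gamma\times\Pi\quad\text{in }\mathbb M((0,\infty)\times\mathbb K). \tag{2.3}$$

*If the density is pure, then (2.3) holds as $t\to\infty$ without restriction, and $P[R>t]\sim c\,t^{-\gamma}(\log t)^l$ for some $c>0$ and some integer $l\ge0$.*

**Remark.** Let $Y$ be a semialgebraic image of $Z$, and let $\mathbb C$ be a closed semialgebraic cone. Take $R=d(Y,\mathbb C)$ and $\Theta=Y/(R+|Y|)$. If the tail of $R$ is not negligible, a hidden tail index therefore exists, whichever cone is deleted.

In the pure case, $Y$ is regularly varying off $\mathbb C$ in the sense of [20] exactly when $\Pi(|\theta|=1)=0$. Sufficiency follows by applying the map $(r,\theta)\mapsto r\theta/(1-|\theta|)$ to (2.3). Necessity holds because $\mathbb M$-convergence makes $Y/t$ tight given $R>t$. So the only possible obstruction is an escape of mass to infinity along the cone.

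### 2.3. Two examples

**Example 2.1.** Let $Z_1,Z_2\ge0$ be iid with a continuous density $f$ that is regularly varying with index $-\alpha-1$. Put $F=Z_1-Z_1^3(Z_1-Z_2)^2$. The event $F>t$ requires two jumps of order $t$ that agree to within order $1/t$, and direct integration gives

$$P[F>t]\sim2f(t)^2\int_1^\infty x^{-2\alpha-2}\sqrt{(x-1)/x^3}\,dx.$$

The index is $-(2\alpha+2)$.

If the $Z_i$ are instead integer valued, then $P[F>t]=\sum_{k>t}P[Z_1=k]^2$. This need not be regularly varying when the tail of $Z_1$ is: move the mass to even integers in every second dyadic block. So Theorem 2.1 needs a local assumption.

**Example 2.2.** Let $Z_1,Z_2$ be independent with the same index, but with an oscillating ratio of tails. Take $R=Z_1\vee Z_2$ and $\Theta=(Z_1,Z_2)/R$. The law of $\Theta$ given $R>t$ has no limit. So the subsequences in Theorem 2.2 cannot be avoided in general.

### 2.4. Proofs

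#### 2.4.1. Preliminaries

We first study a model integral on an orthant. Fix $n\ge2$, a nonzero vector $a\in\mathbb R_+^n$, a vector $c\in\mathbb R^n$ and a set $S\subset\{1,\dots,n\}$ such that

$$c_j>0\quad\text{whenever }j\notin S\text{ and }a_j=0. \tag{2.4}$$

Let $\kappa$ be continuous on $[0,1]^n$ and positive wherever $y_j>0$ for all $j\in S$. Assume that $0\le\kappa(y)\le C_m\prod_{j\in S}y_j^m$ for every $m$.

Let $L:\mathbb R_+^n\to(0,\infty)$ be continuous and have the following two properties.

- **(L1)** For every $\epsilon>0$, $L(u)\le C_\epsilon e^{\epsilon|u-u'|}L(u')$ for all $u,u'$.
- **(L2)** $L(u')/L(u)\to1$ along any sequence of pairs for which $u-u'$ is bounded and $\min(|u_j-u'_j|,1/u_j)\to0$ for each $j$.

Let $\sigma_T$ be the measure on $\Sigma_T=\{u\in\mathbb R_+^n:a\cdot u=T\}$ defined by $du=\sigma_T(du)\,dT$. For a continuous function $\chi$ on $[0,1]^n$, put

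$$J_\chi(T)=\int_{\Sigma_T}(\chi\kappa)(e^{-u})\,e^{-c\cdot u}L(u)\,\sigma_T(du),$$

where $e^{-u}$ is taken componentwise. We call the integral *active* if $a_j>0$ for some $j\notin S$. In that case set

$$\gamma=\min_{j\notin S,\ a_j>0}\frac{c_j}{a_j},\qquad O=\{j\notin S:a_j>0,\ c_j=\gamma a_j\}.$$

Write $u=(x,v)$, where $x$ collects the coordinates in $O$. Let $\sigma_T^O$ be the analogue of $\sigma_T$ on the simplex $\{x\in\mathbb R_+^O:a\cdot x=T\}$, and put

$$\Lambda(T)=\int L(x,0)\,\sigma_T^O(dx).$$

**Lemma 2.1.** *If the integral is not active, then $J_1(T)=O(e^{-mT})$ for every $m$. If it is active, the following hold.*

*(i) $\Lambda(T+s)\sim\Lambda(T)$ for every $s$, and $J_1(T)\asymp e^{-\gamma T}\Lambda(T)$. The upper bound remains true with $\prod_{j\in S}y_j^m$ in place of $\kappa$, provided $m$ is large enough.*

*(ii) $J_\chi(T+s)=e^{-\gamma s}J_\chi(T)+o(J_1(T))$ for every $s$.*

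*(iii) If $L\equiv1$, then $e^{\gamma T}T^{1-|O|}J_\chi(T)$ converges.*

*Proof.* In the inactive case, $\sum_{j\in S}u_j\ge c_0T$ on $\Sigma_T$. By (2.4), (L1) and the bound on $\kappa$, the integrand is at most $C_me^{-mT-c_0|u|}$ for every $m$. This gives the first claim.

In the active case, the vector $c'=c-\gamma a$ vanishes on $O$ and is positive off $O\cup S$. We have

$$e^{\gamma T}J_\chi(T)=\int e^{-c'\cdot v}\Lambda_\chi(T,v)\,dv, \tag{2.5}$$

where

$$\Lambda_\chi(T,v)=\int(\chi\kappa)(e^{-x},e^{-v})\,L(x,v)\,\sigma^O_{T-a\cdot v}(dx).$$

The last expression is zero if $a\cdot v\ge T$. If $O$ contains every index, there is no integration over $v$.

The dilation $x\mapsto(T'/T)x$ maps the simplex at level $T$ onto the simplex at level $T'$, and it multiplies measure by $(T'/T)^{|O|-1}$. It moves the $j$th coordinate by $x_j|T'-T|/T$, which is at most $C|T'-T|$. Taking $T'=T-a\cdot v$ and using (L1), we obtain

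$$|\Lambda_\chi(T,v)|\le C_{\epsilon,m}\exp\Big(\epsilon|v|-m\sum_{j\in S}v_j\Big)\Lambda(T). \tag{2.6}$$

In the same way, $\Lambda_1(T,v)\ge c_0\Lambda(T)$ for $|v|\le1$ and large $T$. For small $\epsilon$ and large $m$, the exponential in (2.6) is integrable against $e^{-c'\cdot v}dv$. This proves the bounds in (i).

Now fix $v$ and $s$, and dilate from level $T-a\cdot v$ to level $T+s-a\cdot v$. Each coordinate moves by a bounded amount. Moreover, it either exceeds $\sqrt T$ or moves by $O(T^{-1/2})$. Hence, uniformly on the simplex, $e^{-x}$ changes by $o(1)$, and by (L2), $L$ changes by a factor $1+o(1)$. Since $\chi\kappa$ is uniformly continuous,

$$\Lambda_\chi(T+s,v)-\Lambda_\chi(T,v)=o(\Lambda(T)).$$

The same argument gives $\Lambda(T+s)\sim\Lambda(T)$. Dominated convergence in (2.5) now proves (ii).

If $L\equiv1$, then $\Lambda(T)$ is a constant times $T^{|O|-1}$. On all but a vanishing fraction of the simplex, every coordinate of $x$ exceeds $\sqrt T$. So $\Lambda_\chi(T,v)/\Lambda(T)\to(\chi\kappa)(0,e^{-v})$, and (iii) follows. $\square$

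We also need Hironaka's theorem [15, 19] in the following form.

**Resolution theorem.** *Let $V$ be an irreducible projective variety over $\mathbb R$ of dimension $n$. Suppose we are given finitely many nonzero rational functions and a nonzero rational $n$-form on $V$. Then there are a smooth projective variety $W$ over $\mathbb R$ and a birational morphism $W\to V$ with the following property. Each point of the compact manifold $W(\mathbb R)$ is the origin of analytic coordinates $y$ in which each of the functions, and the coefficient of the form, equals a unit times a monomial $y^m$ with $m\in\mathbb Z^n$.*

A *unit* is a nonvanishing analytic function.

#### 2.4.2. Proof of Theorem 2.1

We prove slightly more. Let $\Theta(z,t)$ be semialgebraic with values in a compact set, and let $\psi$ be continuous on that set. Put $I_\psi(t)=\int w\,\psi(\Theta)\,dz$. We show that, unless $I$ is negligible,

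$$I_\psi(\lambda t)=\lambda^{-\gamma}I_\psi(t)+o(I(t)),\qquad\lambda>0. \tag{2.7}$$

*Step 1: charts.* Consider one term (2.1), and let $n=p+1$. Let $\Gamma$ be the graph of $(h_1,\dots,h_k,\Theta)$ over $B$. Its Zariski closure in a product of projective lines has dimension at most $n$.

Semialgebraic subsets of $\Gamma$ of dimension less than $n$ may be discarded. Indeed, their projections to the $(z,t)$-space have Lebesgue-null $t$-sections for all large $t$ [8]. It is therefore enough to treat $\Gamma\cap V$ for each irreducible component $V$ such that $\Gamma\cap V$ has dimension $n$.

The projection to $(z,t)$ is injective on $\Gamma$, so the form $dz\wedge dt$ is nonzero on $V$. Apply the resolution theorem to this form, to the coordinate functions, and to the polynomials that describe $\Gamma$, omitting those that vanish identically on $V$.

Up to sets of dimension less than $n$, this identifies $\Gamma\cap V$ with a subset of $W(\mathbb R)$. That subset meets each small coordinate cube in a union of orthants, since the defining polynomials have constant signs on each orthant. The coordinate functions are morphisms from $W$ to the projective line. So the exponent vector of each has either all entries $\ge0$ or all entries $\le0$.

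The set where $t=\infty$ is compact. Near each of its points, $1/t$ is a unit times $y^a$, with $a\ge0$ and $a\ne0$. We may absorb the modulus of this unit into one coordinate $y_j$ with $a_j>0$. Cover the set by finitely many such cubes, and choose a subordinate continuous partition of unity that sums to one where $|t|$ is large.

After changing signs and rescaling, each relevant orthant becomes $(0,1]^n$, with all units continuous and nonvanishing on $[0,1]^n$. Put $u=-\log y$. On this orthant,

$$\log t=T_0+a\cdot u,\qquad h_i=\text{unit}\cdot y^{m_i}.$$

On a fibre $\{t=e^{T_0+T}\}$, Lebesgue measure $dz$ equals a positive unit times $e^{-b\cdot u}\sigma_T(du)$, for some $b\in\mathbb Z^n$. Since $\Theta$ is bounded, its exponents are non-negative, so it extends continuously to $[0,1]^n$.

*Step 2: the factors.* If $m_i=0$, then $\varphi_i(h_i)$ is continuous and positive on $[0,1]^n$. Otherwise $h_i$ tends to one end of $(0,\infty)$ as $y\to0$, and it stays away from the other end.

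Let $\kappa$ be the product of the factors that are rapidly decreasing at their end. Let $S$ be the union of the supports of the corresponding $m_i$. Then $\kappa$ has the properties required in Section 2.4.1.

Each remaining factor has the form $h_i^{\rho_i}L_i(h_i)$, with $L_i$ continuous, positive and slowly varying at the relevant end. Put

$$L=\prod L_i(h_i),\qquad c=b+\sum\rho_im_i.$$

Property (L1) follows from Potter's bounds. For (L2), take a sequence as in that condition. The change in $e^{-u}$ tends to zero, and the change in $\log h_i$ is bounded. Along a subsequence, one of two things happens. Either $u_j\to\infty$ for some $j$ in the support of $m_i$, so that $h_i$ tends to its end; or $\log h_i$ stays bounded and its change tends to zero. In both cases the ratio of the values of $L_i$ tends to one.

The orthant thus contributes $J_\chi(\log t-T_0)$ to $I_\psi(t)$. Here $\chi$ is the product of $\psi(\Theta)$, a partition function and a positive continuous function. The orthant also maps injectively into $B$, apart from a null set. Hence

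$$J_1(\log t-T_0)\le CI(t). \tag{2.8}$$

*Step 3: condition (2.4).* Suppose $j\notin S$ and $a_j=0$. On a fixed fibre, let $u_j\to\infty$ with the other coordinates in a compact set. Then $\kappa$ stays bounded below.

If some $m_i$ has a nonzero $j$th entry, the integrand in (2.2) is at least $\exp((\epsilon-c_j+o(1))u_j)$. So $c_j\ge\epsilon$. If no $m_i$ does, then $L$ stays bounded below, and integrability again forces $c_j>0$.

*Step 4: conclusion.* Add the contributions of the finitely many orthants, components and terms. If no orthant is active, then $I$ is negligible. If no factor is rapidly decreasing, then $S$ is always empty and every orthant is active. In that case $I$ is negligible only if there are no orthants, which means $I(t)=0$ for large $t$.

Otherwise, let $\gamma$ be the smallest of the indices of the active orthants. By (2.8) and Lemma 2.1(i), $I(t)\ge t^{-\gamma+o(1)}$, and all inactive orthants and orthants of larger index contribute $o(I(t))$. Lemma 2.1(ii) and (2.8) then give (2.7).

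Taking $\psi=1$ proves regular variation. The description of $\gamma$ follows from the formula for $c$, since the charts do not depend on the $\varphi_i$. Finally, multiplying a tame density by the indicator of $\{z\in A_t\}$ gives a tame kernel. $\square$

The proof also identifies the slowly varying factor up to constants. The function $t^\gamma I(t)$ is comparable to the sum of the simplex integrals $\Lambda(\log t)$ over the orthants of index $\gamma$.

#### 2.4.3. Proof of Theorem 2.2

First run the preceding construction for the density itself, restricted to $\{R>0\}$, with $R$ added to the list of functions. Multiplying the density by $R^\delta$ changes each vector $c$ by $O(\delta)$. So (2.4) still holds for small $\delta>0$, and $ER^\delta<\infty$. Hence the index that Theorem 2.1 gives for $P[R>t]$ is negative.

Next apply (2.7) to the family $\{R>t\}$:

$$E[\psi(\Theta);R>\lambda t]=\lambda^{-\gamma}E[\psi(\Theta);R>t]+o(P[R>t]).$$

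This gives weak convergence on each set $(\lambda,\infty)\times\mathbb K$, which is (2.3).

In the pure case, each $L$ is a continuous positive function of $y\in[0,1]^n$ and can be absorbed into $\chi$. Let $l$ be the largest value of $|O|-1$ among the orthants of index $\gamma$. By Lemma 2.1(iii), $t^\gamma(\log t)^{-l}I_\psi(t)$ converges for every $\psi$. The limit is positive for $\psi=1$, by (2.8) and Lemma 2.1(i). $\square$

## 3. $\mathbb R_+^p$ without densities

### 3.1. Polynomials and their joint exceedances

Let $Z_1,\dots,Z_p\ge0$ be independent, with $P[Z_i>t]$ regularly varying with index $-\alpha_i<0$. Let $Y_1,\dots,Y_m$ be polynomials on $\mathbb R^p$ of degree at most $D$, with coefficients in normed spaces. Write $\operatorname{supp}Y_j$ for the set of exponents that have a nonzero coefficient in $Y_j$.

Call $\Phi:\mathbb R_+^m\to\mathbb R_+$ *subtraction-free* if it is built from the coordinates and positive constants by finitely many sums, products, maxima, minima and positive real powers. Define $\Phi^\flat$ from the same expression by replacing sums by maxima, products by sums, powers by multiples, and constants by $0$.

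We study

$$F=\Phi(\|Y_1(Z)\|,\dots,\|Y_m(Z)\|).$$

With the convention $\max\emptyset=-\infty$, put

$$\tau(v)=\Phi^\flat\Big(\max_{a\in\operatorname{supp}Y_1}a\cdot v,\ \dots,\ \max_{a\in\operatorname{supp}Y_m}a\cdot v\Big),$$

$$\gamma=\inf\Big\{\sum_i\alpha_iv_i:\ v\in\mathbb R_+^p,\ \tau(v)\ge1\Big\}. \tag{3.1}$$

Finally, let $M=\exp\tau(\log^+Z)$, where $\log^+$ acts componentwise.

**Theorem 3.1.** *If $\gamma=\infty$, then $F$ is bounded. Otherwise $P[F>t]$ is regularly varying with index $-\gamma<0$, and $P[F>t]\asymp P[M>t]$. Given $F>t$, the distance from $(\log^+Z)/\log t$ to the set of minimizers in (3.1) tends to zero in probability.*

**Corollary 3.1.** *For every nonconstant polynomial $Y$, the tail of $|Y(Z)|$ is regularly varying with index $-\min_i\alpha_i/\deg_iY$, where $\deg_iY$ is the degree of $Y$ in the $i$th variable.*

Taking $\Phi(x)=\min_jx_j^{1/\theta_j}$ in Theorem 3.1 gives the joint exceedances $\{\|Y_j(Z)\|>t^{\theta_j}\text{ for all }j\}$. Example 2.1 shows that the modulus in Corollary 3.1 cannot be dropped.

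### 3.2. Proofs

#### 3.2.1. Preliminaries

Induction on the expression defining $\Phi$ gives three facts.

- $\Phi$ is nondecreasing, and $\Phi(\lambda x)\le\lambda^C\Phi(x)$ for $\lambda\ge1$.
- $\Phi(x)$ lies between two constant multiples of $\exp\Phi^\flat(\log x)$.
- If $\delta\to0$, then uniformly in $x$,

$$x_j'=x_j^{1+\delta}(1+o(1))\text{ for all }j\quad\Longrightarrow\quad\Phi(x')=\Phi(x)^{1+\delta}(1+o(1)). \tag{3.2}$$

For sums, the last fact holds because $(x^{1+\delta}+y^{1+\delta})/(x+y)^{1+\delta}$ lies between $2^{-|\delta|}$ and $2^{|\delta|}$.

In particular, $F\le CM$. If $\gamma=\infty$, then $\tau\le0$ and $F$ is bounded. Assume from now on that $\gamma<\infty$. Then $\tau$ is finite, nondecreasing, Lipschitz and positively homogeneous, and $\gamma>0$.

By the quantile transformation, write $Z_i=b_i(E_i)$, with $E_i$ iid standard exponential and $b_i$ nondecreasing. As $u\to\infty$, we have $\log b_i(u+s)-\log b_i(u)\to s/\alpha_i$ locally uniformly in $s$. Hence also $\log b_i(u)\sim u/\alpha_i$.

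Fix $s\in\mathbb R$, and put $\delta=s/T$. Define

$$\Delta u=u+\delta(u-\sqrt T)_+,$$

and let $\Delta$ act componentwise on v, that is, on each coordinate of a vector separately. Uniformly for $u\le CT$,

$$\log^+b_i(\Delta u)=(1+\delta)\log^+b_i(u)+o(1). \tag{3.3}$$

Indeed, if $u\le\sqrt T$, then $\Delta u=u$ and $\delta\log^+b_i(u)\to0$. If $u>\sqrt T$, then both sides equal $\log b_i(u)+\delta u/\alpha_i+o(1)$.

**Lemma 3.1.** *Let $H\ge0$ be a function of $E=(E_1,\dots,E_p)$ such that $\pi(T)=P[H>e^T]>0$ for all $T$. Suppose that for all $\epsilon>0$ and $s\in\mathbb R$ there are events $\Gamma_T\subset\{H>e^T\}$ with $P(\Gamma_T)\ge(1-\epsilon)\pi(T)$ for large $T$. Suppose also that, uniformly on $\Gamma_T$,*

$$\frac1T\sum_iE_i\to\gamma,\qquad H(\Delta E)=H(E)^{1+\delta}(1+o(1)).$$

*Then $\pi(T+s)/\pi(T)\to e^{-\gamma s}$ for every $s$.*

*Proof.* The map $\Delta$ is a bijection of $\mathbb R_+^p$ whose Jacobian is $1+o(1)$. On $\Gamma_T$ it multiplies the density of $E$ by $e^{-\gamma s+o(1)}$. For any $\eta>0$ and large $T$, it maps $\Gamma_T$ into $\{H>e^{T+s-\eta}\}$. Hence

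$$\liminf_{T\to\infty}\frac{\pi(T+s-\eta)}{\pi(T)}\ge(1-\epsilon)e^{-\gamma s}.$$

Replace $s$ by $s+\eta$, and let $\epsilon,\eta\downarrow0$. This gives $\liminf\pi(T+s)/\pi(T)\ge e^{-\gamma s}$. Applying this with $-s$ gives the matching upper bound. $\square$

**Lemma 3.2.** *Fix $\epsilon>0$ and a finite-dimensional normed space. There are $K_0$ and $\eta>0$ with the following property. Let $\xi_i$ be independent, with the law of $Z_i/x_i$ given $x_i<Z_i\le2x_i$, where $x_i\ge K_0$. Then $P[\|Y(\xi)\|<\eta]\le\epsilon$ for every polynomial $Y$ of degree at most $D$ whose largest coefficient has norm one.*

*Proof.* Otherwise there is a sequence of counterexamples with all $x_i\to\infty$ and $\eta\to0$. Along a subsequence, the polynomials converge to a nonzero polynomial. The law of $\xi$ converges to an absolutely continuous law on $[1,2]^p$, under which the limiting polynomial vanishes with probability zero. This contradicts the Portmanteau theorem. $\square$

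#### 3.2.2. Proof of Theorem 3.1

*Step 1: the tail of $M$.* By homogeneity, $\gamma\tau(v)\le\sum\alpha_iv_i$ for all $v\ge0$. So $M>e^T$ forces $\sum E_i\ge(\gamma-o(1))T$.

Conversely, let $v$ be a minimizer in (3.1). For large $T$, the event $\{E_i\ge(1+\epsilon)\alpha_iv_iT\text{ for all }i\}$ forces $M>e^T$. Since $\sum E_i$ has a gamma distribution, it follows that

$$P[M>e^T]=e^{-\gamma T+o(T)},\qquad\frac1T\sum E_i\to\gamma\ \text{ in probability given }M>e^T. \tag{3.4}$$

By (3.3) and the Lipschitz property of $\tau$, Lemma 3.1 applies to $M$. So the tail of $M$ is regularly varying with index $-\gamma$.

*Step 2: comparison of $F$ and $M$.* Fix $K\ge1$, and let $A=\{i:Z_i\le K\}$. Expand each polynomial in the remaining variables:

$$Y_j(Z)=\sum_\beta c_{j\beta}(Z_A)\,Z_{A^c}^\beta.$$

The sum runs over those $\beta$ whose coefficient polynomial $c_{j\beta}$ is not identically zero.

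For $\eta>0$, define two events:

- $G_1$: each $\|c_{j\beta}(Z_A)\|$ is either zero or at least $\eta$.
- $G_2$: $\|Y_j(Z)\|\ge\eta\max_\beta\|c_{j\beta}(Z_A)\|Z_{A^c}^\beta$ for every $j$.

Let $\mathcal G$ record $A$, the values $Z_A$, and the interval $(2^kK,2^{k+1}K]$ that contains each remaining $Z_i$. Given $\mathcal G$, the value of $M$ is determined up to a factor that does not depend on $K$. By Lemma 3.2, for every $\epsilon>0$,

$$P[G_2^c\mid\mathcal G]\le\epsilon\quad\text{if $K$ is large enough and $\eta$ is small enough.} \tag{3.5}$$

Each $Z_i$ has infinite support, so a nonzero polynomial cannot vanish on the whole product of the supports. Hence, for large $K$ and small $\eta$, and given $A$, there is a positive probability that *all* the $\|c_{j\beta}(Z_A)\|$ are at least $\eta$. Given $A$, this event is independent of $Z_{A^c}$.

On the intersection of this event with $G_2$, we have $F\ge c_0M$. Also, changing $Z_A$ within $[0,K]^A$ changes $M$ by a bounded factor. Using (3.5) with $\epsilon=1/2$, we obtain $P[F>t]\ge c_0P[M>Ct]$. Together with $F\le CM$ and Step 1, this gives

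$$P[F>t]\asymp P[M>t]. \tag{3.6}$$

Consequently, the convergence in (3.4) also holds given $F>e^T$. On that event $\tau(\log^+Z)\ge T-C$, which proves the assertion about minimizers.

*Step 3: cancellation is rare.* We now choose $K$ and $\eta$ afresh. By (3.5) and (3.6),

$$P[G_2^c,\ F>t]\le\epsilon P[M>t/C]\le C\epsilon P[F>t],$$

where $C$ does not depend on $K$.

With $K$ fixed, $P[G_1^c\mid A]\to0$ as $\eta\downarrow0$. Since $G_1$ depends only on $A$ and $Z_A$,

$$P[G_1^c,\ F>t]\le\max_AP[G_1^c\mid A]\,P[M>t/C_K].$$

So we can choose $K$, and then $\eta$, such that $G_1\cap G_2$ has probability as close to one as we wish, given $F>t$, for all large $t$.

*Step 4: dilation.* Work on $G_1\cap G_2\cap\{\sum E_i\le CT\}$. For large $T$, the map $\Delta$ leaves $Z_A$ unchanged.

Consider a nonzero term $c_{j\beta}(Z_A)Z_{A^c}^\beta$, and call its norm $x$. On $G_1$ the norm of its coefficient is bounded above and below. So by (3.3), $\Delta$ multiplies this term by the scalar $x^\delta(1+o(1))$. This scalar is bounded above and below.

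On $G_2$ we have $x\le\|Y_j\|/\eta$. If also $x\ge e^{-\sqrt T}\|Y_j\|$, then $x^\delta=\|Y_j\|^\delta(1+o(1))$. The smaller terms are $o(\|Y_j\|)$ both before and after the map.

Therefore $\Delta$ turns $\|Y_j\|$ into $\|Y_j\|^{1+\delta}(1+o(1))$. This is also true when all terms vanish. By (3.2), the same relation holds for $F$, and Lemma 3.1 completes the proof. $\square$

Corollary 3.1 is the case $m=1$, $\Phi(x)=x$.

## 4. Locating hidden jumps of all sizes in a Lévy process

### 4.1. Functionals of the whole path

Let $X$ be a Lévy process on $[0,1]$. As in [20], suppose that its Lévy measure $\nu$ lives on $(0,\infty)$ and that $\nu(x,\infty)$ is regularly varying with index $-\alpha<0$. Write

$$X=\widetilde X+\sum_{i=1}^NZ_i1_{[U_i,1]},$$

where the $Z_i$ are the jumps that exceed one. They are iid and independent of $\omega=(\widetilde X,N,U_1,\dots,U_N)$.

**Definition 4.1.** A *polynomial functional* of $X$ is an element of a normed space of the form

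$$Y=\sum_{a\in\mathbb N_0^N,\ |a|\le D}c_a(\omega)Z^a,$$

where $D$ is fixed and $\sum_a\|c_a(\omega)\|$ has moments of all orders. Norms of linear combinations of the coefficients are assumed to be measurable.

The class contains every path obtained from $X$ and constants by finitely many linear combinations, pointwise products, integrals $\int_0^\cdot Y_s\,ds$ and integrals $\int_0^\cdot Y_{s-}\,dX_s$, equipped with the supremum norm. It also contains the values of these paths at fixed times.

To see this, condition on $N$ and the $U_i$. The coefficient processes are then adapted to $\widetilde X$, which has bounded jumps. By induction and the Burkholder–Davis–Gundy inequality, each conditional moment of their suprema grows at most polynomially in $N$.

Let $F=\Phi(\|Y_1\|,\dots,\|Y_m\|)$, with $\Phi$ subtraction-free and the $Y_j$ polynomial functionals. For fixed $\omega$, formula (3.1) defines a number $\gamma(\omega)$. Put $\gamma=\operatorname{ess\,inf}\gamma(\omega)$.

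**Theorem 4.1.** *If $\gamma=\infty$, then $F$ has moments of all orders. Otherwise $P[F>t]$ is regularly varying with index $-\gamma$. Given $F>t$, the distance from $(\log Z_i/\log t)_{i\le N}$ to the minimizers of (3.1), for the realized $\omega$, tends to zero in probability.*

*Proof.* Let $\pi_\omega(t)=P[F>t\mid\omega]$. By Theorem 3.1, this is regularly varying with index $-\gamma(\omega)$ or eventually zero.

A *pattern* of $\omega$ is a list $\mathbf a=(a_1,\dots,a_m)$ with $a_j\in\operatorname{supp}Y_j$. If $Y_j$ vanishes identically, we use a dummy entry and set $Z^{a_j}=0$. Each $\omega$ has at most $(N+1)^{mD}$ patterns.

A pattern involves at most $mD$ jumps. So, up to relabelling, only finitely many patterns are possible. Retain those that occur with positive probability, and put

$$\pi_{\mathbf a}(t)=P[\Phi(Z^{a_1},\dots,Z^{a_m})>t],\qquad\pi_*=\sum_{\mathbf a}\pi_{\mathbf a}.$$

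By Theorem 3.1, each $\pi_{\mathbf a}$ is regularly varying or eventually zero. Since $\Phi$ is monotone, the function $\tau$ of $\omega$ is the maximum of those of its patterns. So the smallest index among the retained patterns is $\gamma$.

Let $V$ be one plus the sum of the norms of all the coefficients. Then

$$F\le V^C\max_{\mathbf a}\Phi(Z^{a_1},\dots,Z^{a_m}),$$

where the maximum runs over the patterns of $\omega$. If $\gamma=\infty$, this maximum is bounded, which proves the first claim.

Otherwise $\pi_*$ is regularly varying with index $-\gamma$. Potter's bounds give, for all large $t$,

$$\pi_\omega(t)\le(N+1)^{mD}\pi_*(t/V^C)\le C(N+1)^{mD}V^{C(\gamma+1)}\pi_*(t). \tag{4.1}$$

The factor in front of $\pi_*(t)$ is integrable.

If $\mathbf a$ is a pattern of $\omega$ and $\pi_{\mathbf a}$ is regularly varying, then (3.6) gives $\liminf\pi_\omega(t)/\pi_{\mathbf a}(t)>0$. By Fatou's lemma, $\pi_*(t)=O(P[F>t])$.

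Since $\gamma(\omega)\ge\gamma$, for almost every $\omega$ we have

$$\pi_\omega(\lambda t)-\lambda^{-\gamma}\pi_\omega(t)=o(\pi_*(t)).$$

Integrating over $\omega$, with the dominating function from (4.1), proves regular variation. The last assertion follows from Theorem 3.1 by the same dominated convergence. $\square$

**Example 4.1.** Let $1<\theta<2$, and consider the event

$$|X_1|>t,\qquad\Big|\int_0^1X_{s-}\,dX_s\Big|>t^\theta.$$

The integral equals $\sum_{i<j}Z_iZ_j+\widetilde X_1\sum_iZ_i$ plus a function of $\omega$. So the probability is regularly varying with index $-\theta\alpha$. This lies strictly between the first two indices, $-\alpha$ and $-2\alpha$, of [20]. The cheapest scenarios form a continuum: two jumps of sizes $t^v$ and $t^{\theta-v}$, with $1\le v\le\theta$.

### 4.2. Arbitrary semialgebraic events and long horizons

Now take finitely many independent Lévy processes. Suppose each has only positive jumps and a nonzero Brownian component. Suppose also that, on some half-line, each Lévy measure has a continuous density that is regularly varying with index $-\alpha-1<-1$. The index may differ between the processes. Jumps of both signs and dependent coordinates can be produced by taking linear combinations.

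Fix $0<s_1<\dots<s_k$. Let $\mathbf X(t)$ be the vector of the values of all the processes at times $s_1t,\dots,s_kt$.

**Theorem 4.2.** *Let $(A_t)$ be a semialgebraic family.*

*(i) The vector $\mathbf X(1)$ has a tame density. Hence $P[\mathbf X(1)\in A_t]$ is regularly varying or negligible, and Theorem 2.2 applies.*

*(ii) If every $\alpha$ exceeds $2$, then $P[\mathbf X(t)\in A_t]$ is regularly varying or negligible.*

*Proof.* We give the argument here and prove the required density estimates in Section 4.3. The increments are independent, and passing from values to increments is a linear map. So (i) follows from Lemma 4.1(i).

For (ii), centre the increments, which keeps the family semialgebraic. Each increment has a duration $r$ that is a constant multiple of $t$. Let $p_r$ be its density. Let $f$ be the corresponding Lévy density, $\sigma^2$ the variance per unit time, and $g$ the $N(0,\sigma^2)$ density. Put

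$$q_r(x)=r^{-1/2}g(x/\sqrt r)+rf(x)1_{\{x>\sqrt r\}},$$

$$\bar q_r(x)=r^{-1/2}(1+|x|/\sqrt r)^{-m}1_{\{|x|\le r^{1/2+\epsilon}\}}+rf(x)1_{\{x>\sqrt r\}}.$$

The function $1_{A_t}\prod q_r$, with the product over all increments, is a tame kernel. So its integral $I(t)$ is regularly varying or negligible.

We claim that, for large $m$ and small $\epsilon$,

$$\int_{A_t}\prod\bar q_r=O(I(t)). \tag{4.2}$$

Use the charts of Section 2.4.2 for this kernel. They do not depend on $m$ or $\epsilon$, and their sets $S$ arise only from the Gaussian factors.

In an active orthant, passing from $q_r$ to $\bar q_r$ replaces $\kappa$ by at most $C\prod_{j\in S}y_j^m$. The required bound follows from Lemma 2.1(i) and (2.8).

In an inactive orthant, $\prod_{j\in S}y_j\le Ct^{-c_0}$. So some Gaussian argument $|x|/\sqrt r$ exceeds a fixed positive power of $t$. For small $\epsilon$ and large $t$, that orthant contributes nothing to (4.2). This proves the claim.

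Now expand $\prod p_r-\prod q_r$ as a telescoping sum, and apply Lemma 4.1(ii). Since $\int\bar q_r=O(1)$, we obtain, for every $m'$,

$$|P[\mathbf X(t)\in A_t]-I(t)|\le o(1)\int_{A_t}\prod\bar q_r+O(t^{-m'})=o(I(t))+O(t^{-m'}). \tag{4.3}$$

This proves (ii). $\square$

**Example 4.2.** Let $X$ be a single centred process with $\alpha>2$. Formula (4.3) gives

$$P[X_t(X_{2t}-X_t)>t^2]\sim2\sigma^\alpha E(G_+^\alpha)\;t\,\nu(t^{3/2},\infty),$$

where $G$ is standard normal. A step function needs two jumps to enter the rescaled region, and counting jumps as in [24] would suggest the index $-2(\alpha-1)$. The true index is $-(3\alpha/2-1)$. One jump of size $t^{3/2}$ combines with a Gaussian fluctuation of size $t^{1/2}$.

### 4.3. Details

The following estimates are of Fuk–Nagaev type [22]. We prove them in the form we need.

**Lemma 4.1.** *Let $X$ be one of the processes of Section 4.2, and let $p_r$ be the density of $X_r$.*

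*(i) For fixed $r$, the density $p_r$ is continuous and positive. It is rapidly decreasing at $-\infty$, and $p_r(x)\sim rf(x)$ as $x\to\infty$.*

*(ii) Let $\alpha>2$ and $EX_1=0$. For every $m\ge2$, all sufficiently small $\epsilon>0$ and every $m'$, uniformly in $x$ as $r\to\infty$,*

$$|p_r(x)-q_r(x)|\le o(1)\,\bar q_r(x)+C|x|^{-m'}1_{\{|x|>r^{1/2+\epsilon}\}}.$$

*Moreover, $q_r$ is bounded by $C\bar q_r$ plus the last term.*

*Proof.* Write $X_r$ as the sum of its Brownian part, with density $g_r$, and an independent part $Y_r$. Then $p_r(x)=Eg_r(x-Y_r)$, which is continuous and positive.

Fix a small $\delta>0$. For large $x>0$, let $N$ count the jumps in $[0,r]$ that exceed $\delta x$. Mecke's formula for Poisson processes gives

$$E[g_r(x-Y_r);N\ge1]=r\,E\Big[\frac{f(x-X_r)}{1+N};\ x-X_r>\delta x\Big]. \tag{4.4}$$

We have $f(z)\le C_\delta f(x)$ for $z>\delta x$. So (4.4) is asymptotic to $rf(x)$ whenever $X_r/x\to0$ and $N\to0$ in probability. This is the case for fixed $r$ as $x\to\infty$. For a centred process with $\alpha>2$, it is also the case when $x/\sqrt r\to\infty$.

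Let $Y_r^\delta$ be $Y_r$ with the jumps exceeding $\delta x$ deleted. Then

$$E[g_r(x-Y_r);N=0]\le g_r(x/2)+Cr^{-1/2}P[Y_r^\delta>x/2]. \tag{4.5}$$

*(i)* Take $0<2\eta<\min(\alpha,1)$ and $\theta=\eta\log x/(\delta x)$. Then

$$\int_1^{\delta x}(e^{\theta z}-1)\,\nu(dz)\le\theta x^\eta\int_1^xz\,\nu(dz)\to0.$$

So $Ee^{\theta Y_r^\delta}$ is bounded, and $P[Y_r^\delta>x/2]\le Cx^{-\eta/(2\delta)}$. For small $\delta$, (4.5) is therefore $o(f(x))$.

At $-\infty$, use the bound $p_r(-x)\le g_r(x/2)+Cr^{-1/2}P[Y_r<-x/2]$. The variable $Y_r$ is bounded below by a variable with moments of all orders, so this bound is negligible.

*(ii)* Put $y=x/\sqrt r$. For $y\ge2$, take $\theta=\log y/(\delta x)$. Since $EY_r^\delta\le0$,

$$\log Ee^{\theta Y_r^\delta}\le Cr\theta^2e^{\theta\delta x}=C\delta^{-2}(\log y)^2/y.$$

This is bounded, so (4.5) is at most $C_\delta r^{-1/2}y^{-1/(2\delta)}$.

Since there are no negative jumps, $Ee^{-Y_r/\sqrt r}$ is bounded. Hence $p_r(x)\le Cr^{-1/2}e^{-|y|/2}$ for $x\le0$.

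In the range $|y|>r^\epsilon$, the quantity $|y|$ exceeds a fixed positive power of $|x|$. The claim there follows from these bounds and (4.4), on choosing $\delta$ small in terms of $m'$ and $\epsilon$.

It remains to treat $|y|\le r^\epsilon$. Fix $0<\eta<\alpha/2-1$, and take $\epsilon(m+1)\le\eta/2$. For $y\ge2$,

$$E[g_r(x-Y_r);N\ge1]\le Cr^{-1/2}\,r\,\nu(\delta\sqrt r,\infty)\le Cr^{-1/2-\eta}.$$

Also $rf(x)\le Cr^{-1/2-\eta}$ for $x>\sqrt r$. With $\delta$ small, both $\sqrt r\,p_r(x)$ and $\sqrt r\,q_r(x)$ are therefore at most $C(1+|y|)^{-m-1}$ throughout this range.

By the central limit theorem, $\sqrt r\,p_r(\sqrt r\,y)=Eg_1(y-Y_r/\sqrt r)\to g(y)$, locally uniformly in $y$. The same limit holds for $\sqrt r\,q_r(\sqrt r\,y)$. So the difference is $o((1+|y|)^{-m})$, uniformly in the range.

The bound on $q_r$ is immediate from its definition. $\square$

## References

1. V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko. *Singularities of Differentiable Maps*, Vol. II. Birkhäuser, 1988.
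2. M. F. Atiyah. Resolution of singularities and division of distributions. *Comm. Pure Appl. Math.* 23, 1970.
3. B. Basrak, N. Milinčević and I. Molchanov. Foundations of regular variation on topological spaces. arXiv:2503.00921.
4. N. H. Bingham, C. M. Goldie and J. L. Teugels. *Regular Variation*. Cambridge University Press, 1987.
5. J.-M. Bismut. Calcul des variations stochastique et processus de sauts. *Z. Wahrsch. Verw. Gebiete* 63, 1983.
6. J. Blanchet, R. J. A. Laeven, X. Wang and B. Zwart. Tail asymptotics of cluster sizes in multivariate heavy-tailed Hawkes processes. arXiv:2503.01004.
7. J. Blanchet and K. Murthy. Tail asymptotics for delay in a half-loaded GI/GI/2 queue with heavy-tailed job sizes. arXiv:1502.04431.
8. J. Bochnak, M. Coste and M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.
9. L. Breiman. On some limit theorems similar to the arc-sin law. *Theory Probab. Appl.* 10, 1965.
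10. G. Comte, J.-M. Lion and J.-P. Rolin. Nature log-analytique du volume des sous-analytiques. *Illinois J. Math.* 44, 2000.
11. C. de Valk. Approximation and estimation of very small probabilities of multivariate extreme events. *Extremes* 19, 2016.
12. C. Dombry, C. Tillier and O. Wintenberger. Hidden regular variation for point processes and the single/multiple large point heuristic. *Ann. Appl. Probab.* 32, 2022.
13. P. Dyszewski and T. Mikosch. Homogeneous mappings of regularly varying vectors. *Ann. Appl. Probab.* 30, 2020.
14. P. Embrechts and C. M. Goldie. On closure and factorization properties of subexponential and related distributions. *J. Austral. Math. Soc. Ser. A* 29, 1980.
15. H. Hironaka. Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II. *Ann. of Math.* 79, 1964.
16. H. Hult and F. Lindskog. Extremal behavior of stochastic integrals driven by regularly varying Lévy processes. *Ann. Probab.* 35, 2007.
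17. A. Janssen and H. Drees. Joint exceedances of random products. *Ann. Inst. Henri Poincaré Probab. Stat.* 54, 2018.
18. A. H. Jessen and T. Mikosch. Regularly varying functions. *Publ. Inst. Math. (Beograd)* 80(94), 2006.
19. J. Kollár. *Lectures on Resolution of Singularities*. Princeton University Press, 2007.
20. F. Lindskog, S. I. Resnick and J. Roy. Regularly varying measures on metric spaces: hidden regular variation and hidden jumps. *Probab. Surv.* 11, 2014.
21. D. M. Mason. Laws of large numbers for sums of extreme values. *Ann. Probab.* 10, 1982.
22. S. V. Nagaev. Large deviations of sums of independent random variables. *Ann. Probab.* 7, 1979.
23. N. Nolde and J. L. Wadsworth. Linking representations for multivariate extremes via a limit set. *Adv. Appl. Probab.* 54, 2022.
24. C.-H. Rhee, J. Blanchet and B. Zwart. Sample path large deviations for Lévy processes and random walks with regularly varying increments. *Ann. Probab.* 47, 2019.
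25. G. Samorodnitsky and J. Szulga. An asymptotic evaluation of the tail of a multiple symmetric α-stable integral. *Ann. Probab.* 17, 1989.
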